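# A short proof of the Albar–Gonçalves theorem on triangles in $K_r$-minor free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albar and Gonçalves proved that, for $3\le r\le 7$, a $K_r$-minor free graph with at least one edge has an edge that lies in at most $r-3$ triangles and has an end of degree at most $2r-5$. Their proof treats the values of $r$ separately and needs a computer for $r=7$. We give a one-page proof, the same for all these $r$, made of one extremal choice and one degree count. It quotes only Mader's bound on the number of edges, and we show that the same count proves that bound too. We also give computer-free proofs of their results on $K_8$-minor free graphs.

## 1. Introduction

Graphs are finite and simple. A *minor* of $G$ is any graph that arises from a subgraph of $G$ by contracting edges. Excluding a small complete minor limits the number of edges as follows (the cases $r\le5$ go back to Dirac [3]).

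**Theorem 1** (Mader, 1968, [6]). *Let $3\le r\le 7$. If a graph with $n\ge r$ vertices has no $K_r$-minor, then it has at most $(r-2)n-\binom{r-1}{2}$ edges.*

Such a graph therefore has a vertex of degree at most $2r-5$. Nevo [7] looked instead for an edge lying in at most $r-3$ triangles. He found one for $r\le5$, obtained a weaker statement for $r=6$, and asked about $r=7$. The main theorem of Albar and Gonçalves answers his question and finds the edge at a vertex of low degree.

**Theorem 2** (Albar and Gonçalves, 2013, [1]). *Let $3\le r\le 7$, and let $G$ be a $K_r$-minor free graph with at least one edge. Then some edge $uv$ with $\deg(u)\le 2r-5$ lies in at most $r-3$ triangles.*

Besides Theorem 1, the proof in [1] uses Wagner's theorem and a generation theorem for 4-connected graphs. For $r=7$ it lists 22 possible neighborhoods by computer and checks two lemmas on this list. The closest computer-free argument we know is due to Rolek and Song [8]. They assume that *all* edges lie in $r-2$ triangles, add hypotheses on the connectivity, minimum degree and separators, and rely on Jørgensen's classification of small dense graphs (Lemma 8 below).

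Our proof of Theorem 2 classifies no neighborhoods. The arguments in [1, 8], like that of Song and Thomas [10], take a vertex $x$ of low degree and a smallest component of $G-N[x]$. We replace $x$ by an arbitrary connected set. The low-degree vertices of a minimal component then form a clique that is complete to the boundary of the component, and summing degrees contradicts Theorem 1. Growing a connected set one vertex at a time is an old device of Mader [5], and the clique we obtain is an analogue of the *moplexes* of Berry and Bordat [2].

The graph $K_{2,2,2,2,2}$ shows that Theorem 2 fails for $r=8$. Three substitutes are proved in [1], again by computer. All three are contained in the following statement.

**Theorem 3** (essentially Albar and Gonçalves, 2013, [1]). *Let $G$ be a $K_8$-minor free graph with at least one edge.*

*(a) If $\delta(G)=11$, then some edge with an end of degree 11 lies in at most 5 triangles.*

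*(b) If all edges lie in at least 6 triangles, then $G$ has an induced $K_{2,2,2,2,2}$ containing a vertex of degree 8 in $G$.*

Section 2 deduces Theorem 2 from Theorem 1. Section 3 shows that Theorem 1 need not be assumed, so that both theorems are proved from scratch. Section 4, which is not needed for the main theorem, derives Theorem 3 from the same count and two results of Jørgensen.

## 2. Proof of Theorem 2: one choice and one count

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We call $X$ *connected* if it is non-empty and induces a connected graph, and we identify components with their vertex sets.

Put $d=r-2$, and call a vertex *small* if its degree is at most $2d-1$. The *deficit* of a graph $F$ is
$$\operatorname{def}(F)=\sum_{v\in V(F)}\bigl(2d-\deg_F(v)\bigr)=2d\,|V(F)|-2|E(F)|.$$
Theorem 1 says that $\operatorname{def}(F)\ge d(d+1)$ whenever $F$ is $K_{d+2}$-minor free and has at least $d+2$ vertices.

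Suppose that $G$ is a counterexample to Theorem 2, and delete its isolated vertices. Then:

$(\ast)$ *every small vertex has a neighbor, and each edge at a small vertex lies in at least $d$ triangles.*

In particular, all degrees are at least $d+1$.

A *fragment* is a set that contains a small vertex and is a component of $G-N[R]$, for some set $R$ that is connected or empty. By Theorem 1 there is a small vertex, so taking $R=\emptyset$ shows that fragments exist. Fix an inclusion-minimal fragment $D$ and a corresponding set $R$. Let $U$ be the set of small vertices of $D$, and let $S=N(D)$. Note that $S\subseteq N(R)$.

**Lemma 4.** *Each vertex of $U$ is adjacent to all other vertices of $U\cup S$.*

*Proof.* Suppose that $u\in U$ is not adjacent to some $x\in S$. The set $R'=R\cup\{x\}$ is connected and $u\notin N[R']$. The component of $G-N[R']$ containing $u$ lies in $D$ and misses the neighbors of $x$ in $D$. It is thus a smaller fragment, a contradiction.

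Suppose now that $u,w\in U$ are distinct and non-adjacent. We have just seen that $S\subseteq N(w)$. So the component of $G-N[w]$ containing $u$ lies in $D\setminus\{w\}$, and it is again a smaller fragment. $\square$

Let $s=|S|$ and $t=|U|$. Take $u\in U$ of least degree and write $\deg(u)=2d-k$, so that $1\le k\le d-1$. Since $U\cup S\subseteq N[u]$, we have
$$s+t+k\le 2d+1. \tag{1}$$
Let $G_1=G[D\cup S]$. If $S\neq\emptyset$, let $G_2$ be $G_1$ together with a new vertex whose neighborhood is $S$. Contracting $R$ shows that $G_2$ is a minor of $G$. Both graphs contain $N[u]$, so they have at least $d+2$ vertices.

**Lemma 5.** *We have $\operatorname{def}(G_1)\le (d-1)s+kt$ and $\operatorname{def}(G_2)=\operatorname{def}(G_1)+2(d-s)$.*

*Proof.* The vertices of $D$ have the same degree in $G_1$ as in $G$. Those in $U$ contribute at most $k$ each to the deficit, and the others contribute at most $0$. A vertex $x\in S$ is adjacent to $u$ and, by $(\ast)$, to at least $d$ neighbors of $u$. All of these lie in $G_1$, so $x$ contributes at most $d-1$. Finally, $G_2$ has one more vertex and $s$ more edges than $G_1$. $\square$

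**Lemma 6.** *If $d\le5$, then $G_1$ or $G_2$ has deficit less than $d(d+1)$.*

*Proof.* Let $j=\max(s-d,0)$. By (1), $j\le d-1$. Take $F=G_1$ if $j=0$, and $F=G_2$ otherwise. Lemma 5 and (1) give the first line below. The second holds because $k\le d-1$ and $s\le d+j$.
$$\begin{aligned}
\operatorname{def}(F)&\le (d-1)s+k(2d+1-k-s)-2j\\
&\le (d-1)(d+j)+k(d+1-j-k)-2j\\
&\le d(d-1)+(d-3)j+\tfrac14(d+1-j)^2\\
&= d(d-1)+\tfrac14(d+1)^2+\tfrac14\,j\,(j+2d-14).
\end{aligned}$$
For $1\le d\le5$ we have $\frac14(d+1)^2<2d$ and $j+2d-14\le 3d-15\le0$. Hence $\operatorname{def}(F)<d(d+1)$. $\square$

As $G_1$ and $G_2$ are $K_{d+2}$-minor free, Lemma 6 contradicts Theorem 1. This proves Theorem 2.

## 3. Proof of Theorem 1: Mader's bound from the same count

Section 2 used Theorem 1 to find a small vertex and to bound the deficits of $G_1$ and $G_2$. Induction can do both. Fix $d\le5$.

We start with a standard observation. *If $F$ is $K_{d+2}$-minor free, has at least $d+1$ vertices, and Theorem 2 holds for all its minors (including $F$), then $\operatorname{def}(F)\ge d(d+1)$.* This is clear if $F$ has exactly $d+1$ vertices or has no edge. Otherwise, contract an edge lying in at most $d-1$ triangles. This removes one vertex and at most $d$ edges, so the deficit does not increase, and induction applies.

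It therefore suffices to prove Theorem 2 without using Theorem 1. For $d=1$ it says that a forest with an edge has a leaf, so let $d\ge2$. Take a minor-minimal counterexample $G$. It satisfies $(\ast)$, and the observation applies to its proper minors. Deleting an edge shows that $\operatorname{def}(G)\ge d(d+1)-2>0$, so a vertex $v$ of minimum degree is small. Let $W=V(G)\setminus N[v]$.

Suppose first that $|W|\ge2$. Then $v$ lies in a fragment $D_0$ such that at least two vertices are outside $N[D_0]$:

- If $W$ spans an edge, take the two ends of this edge as $R$.
- Otherwise, the choice of $v$ gives $N(w)=N(v)$ for all $w\in W$. Take $R=\{w\}$ for any such $w$, and $D_0=\{v\}$.

For a minimal fragment $D\subseteq D_0$, the graphs $G_1$ and $G_2$ have fewer vertices than $G$. So Lemma 6 contradicts the observation.

Hence $|W|\le1$, and the non-edges of $G$ form a matching. If there is at most one non-edge, then $N[v]$ is a clique on at least $d+2$ vertices, a contradiction. Otherwise $v$ is an end of a non-edge; let $x$ be an end of another. The edge $vx$ lies in exactly $|V(G)|-4$ triangles, so $|V(G)|\ge d+4$.

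Any $d+4\le9$ vertices span at most four non-edges. Contracting an edge between two non-edges removes both of them, and deleting an end of a non-edge removes that one. At most two such operations produce a complete graph on at least $d+2$ vertices. This contradiction proves Theorems 1 and 2.

## 4. Proof of Theorem 3: the case of 6 triangles

From now on $d=6$, so small vertices are those of degree at most 11. We quote two results from [4]; both are also stated in [8].

**Theorem 7** (Jørgensen, 1994, [4]). *A $K_8$-minor free graph with $n\ge8$ vertices and at least $6n-20$ edges can be built from copies of $K_{2,2,2,2,2}$ by repeatedly identifying cliques of size 5.*

A graph built in this way has exactly $6n-20$ edges, and all its degrees are divisible by 4. So every $K_8$-minor free graph $F$ with at least 8 vertices satisfies
$$\operatorname{def}(F)\ge40,\quad\text{and}\quad \operatorname{def}(F)\ge42\ \text{ if $F$ has a vertex of degree 9, 10 or 11.} \tag{2}$$

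**Lemma 8** (Jørgensen, 1994, [4]). *Let $H$ have at most 11 vertices and minimum degree at least 6. If $H-x$ is $K_6$-minor free for every vertex $x$, then $H$ is $K_{2,2,2,2}$, $K_{3,3,3}$, or the complement $\overline{P_{10}}$ of the Petersen graph.*

Call these three graphs *exceptional*. Each is 6-regular and 6-connected, has at most 10 vertices, and has no clique of size 5.

Lemmas 4 and 5 hold for every $d$, and they need $(\ast)$ only at the small vertices of $D$. For $d=6$ they give the following.

**Lemma 9.** *Let $D$ be a minimal fragment of a $K_8$-minor free graph $G$, and suppose that the small vertices of $D$ satisfy $(\ast)$. Then $D$ is a single vertex $u$, and $G[N(u)]$ is exceptional.*

*Proof.* We keep the notation of Section 2 and first show that equality holds in (1). Suppose that $s+t+k\le12$. If $s\le6$, then
$$\operatorname{def}(G_1)\le 5s+k(12-k-s)\le30+k(6-k)\le39,$$
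contrary to (2). For $s=7,8,9,10$, the bound $\operatorname{def}(G_2)\le12+3s+kt$ is at most $39,40,41,43$ respectively. When $s\ge8$ we have $k\le3$, so $u$ has degree 9, 10 or 11. Thus (2) leaves only $s=10$ and $k=t=1$.

In this case $u$ has degree 11 and exactly one neighbor in $D$. That neighbor is not small, so $C=D\setminus N[u]$ is non-empty. The count in Lemma 5 ignores the edges between $S$ and $C$, and each of them lowers the bound 43 by one. By (2) there is at most one such edge, so $|N(C)|\le2$. No vertex of $C$ is small, and therefore $\operatorname{def}(G[N[C]])\le24$, contrary to (2).

So $N[u]=U\cup S$. Let $H=G[N(u)]$. As in [8], suppose that $H-x$ has a $K_6$-minor. We extend it to a $K_8$-minor using $\{u\}$ and one more set: $\{x\}$ if $x\in U$, and $R\cup\{x\}$ if $x\in S$. This is impossible, so $H$ is exceptional by Lemma 8. No vertex of $H$ is then adjacent to all the others. Hence $U=\{u\}$ and $S=N(u)$, which gives $D=\{u\}$. $\square$

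*Proof of Theorem 3(a).* A counterexample satisfies $(\ast)$ and has a fragment. By Lemma 9 it has a vertex of degree at most 10, a contradiction. $\square$

For part (b) we need one property of exceptional graphs. The minors in its proof are those used in [1].

**Lemma 10.** *Let $ab$ be a non-edge of an exceptional graph $H$, and let $Z$ be a set of at least 7 vertices of $H$. Then $Z$ contains a non-edge $a'b'$ such that $H+ab+a'b'$ has a $K_7$-minor.*

*Proof.* If $H$ is multipartite, choose $a',b'\in Z$ in a common part other than that of $a,b$. In $K_{2,2,2,2}$, contract an edge between the two remaining parts. In $K_{3,3,3}$, contract the third vertices of the two parts used into distinct vertices of the last part.

Now let $P_{10}$ consist of the cycles $01234$ and $57968$ and the edges joining $i$ to $i+5$ for $0\le i\le 4$. The edges of $P_{10}$ that are disjoint from $ab$ and joined to it by an edge form an 8-cycle. Since $Z$ misses at most three vertices, it contains one of these edges. By symmetry, the two added edges are $12$ and $34$. The sets $\{1\},\{3\},\{4\},\{5\},\{0,2\},\{6,7\},\{8,9\}$ then give a $K_7$-minor. $\square$

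We turn to part (b). Let $G$ satisfy its hypothesis, and delete the isolated vertices. For $X\subseteq V(G)$, let $G_X$ be obtained from $G[N[X]]$ by completing $N(X)$ to a clique. Choose an inclusion-minimal non-empty set $A$ such that $G^*=G_A$ is $K_8$-minor free; the set $V(G)$ is a candidate. Let $T=N(A)$.

We now work in $G^*$, where each edge with an end in $A$ still lies in at least 6 triangles. The choice of $A$ gives:

(M) *if $\emptyset\ne X\subsetneq A$, then $N(X)$ cannot be made into a clique by contracting edges of $G^*-X$.*

In particular $A$ is connected, and so $|T|\le6$. Moreover, $G^*-Q$ is connected for every clique $Q$. Indeed, otherwise one of its components misses the clique $T$. By (M) this component is $A$, so $T\subseteq Q$ and there is no other component.

**Lemma 11.** *There is a vertex $u\in A$ such that $H=G^*[N(u)]$ is exceptional and $W=V(G^*)\setminus N[u]$ is connected, with $N(W)=V(H)$.*

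*Proof.* Each vertex of $T$ has a neighbor in $A$, and hence degree at least 7. If $A$ had no small vertex, we would have $\operatorname{def}(G^*)\le5|T|\le30$, contrary to (2).

Add a vertex $z$ with neighborhood $T$. As $T$ is a clique of size at most 6, this creates no $K_8$-minor. In the new graph $A$ is a fragment, so Lemma 9 gives $u\in A$ with $H$ exceptional. It also gives a connected set $R$, disjoint from $N[u]$, with $V(H)\subseteq N(R)$. Since $T$ is a clique with fewer vertices than $H$, the set $R\setminus\{z\}$ has these properties too. So some component of $G^*[W]$ is adjacent to every vertex of $H$.

Since $u$ is adjacent to all of $H$, Lemma 10 implies:

(L) *if $X,Y\subseteq W$ are disjoint connected sets and $Y$ has at least 7 neighbors in $H$, then the neighbors of $X$ in $H$ form a clique.*

Any other component of $G^*[W]$ would thus be separated from $u$ by a clique, which is impossible. $\square$

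A *jump* is a path whose ends are non-adjacent vertices of $H$ and whose interior lies in $W$. Jumps exist by Lemma 11. We choose one in the manner of Tutte's non-separating paths [11].

Let $T'=T\cap W$ if this set is non-empty, and otherwise let $T'$ consist of one vertex of $W$. Take a maximal set $Y\subseteq W$ such that some jump avoids $Y$, and $Y$ is either empty or a connected set meeting $T'$. Let $J=ap_1\dots p_\ell b$ be a shortest jump avoiding $Y$. Put $B=N(Y)\cap W$ if $Y\neq\emptyset$, and $B=T'$ otherwise. Then $B\ne\emptyset$ and $T'\subseteq Y\cup B$. The maximality of $Y$ gives:

(B) *every jump that avoids $Y$ contains all of $B$.*

**Lemma 12.** *We have $W=Y\cup B$, and hence $B=\{p_1,\dots,p_\ell\}$.*

*Proof.* Suppose that $X$ is a component of $G^*[W\setminus(Y\cup B)]$. It misses $T$ and $u$, so $X\subsetneq A$. All its neighbors lie in $V(H)\cup B$, and $Q=N(X)\cap V(H)$ is a clique by (B). Since $W$ is connected, $X$ has a neighbor in $B$. Let $p_i$ and $p_j$ be the first and last such neighbors along $J$.

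If $i=j$, take a path from $p_i$ to $u$ in $G^*-Q$. It avoids $X$, and contracting it makes $N(X)=Q\cup\{p_i\}$ a clique. This contradicts (M).

So $i<j$. By (B), no vertex of $B$ can be bypassed by a detour through $X$. It follows that $N(X)=Q\cup\{p_i,p_j\}$, and that the subpaths $aJp_i$ and $p_jJb$ avoid $X\cup Q$. Consider the disjoint sets
$$V(aJp_i)\cup\{u\}\qquad\text{and}\qquad V(p_jJb)\cup\bigl(V(H)\setminus(Q\cup\{a\})\bigr).$$
As $H$ is 6-connected and $|Q|\le4$, both sets are connected, and they are adjacent to each other and to every vertex of $Q$. Contracting them contradicts (M). $\square$

**Lemma 13.** *The set $W$ is a single vertex.*

*Proof.* Call $x\in V(H)$ *free* if $x\notin N(Y)$ when $Y\ne\emptyset$, and if $x\notin T$ when $Y=\emptyset$. Free vertices exist: by (L) in the first case, and because $T$ is a clique in the second.

Let $x$ be free, and let $p_i$ be its first neighbor in the interior of $J$; it has one by Lemmas 11 and 12. The edge $xp_i$ has an end in $A$. Indeed, if both ends were in $T$, then $Y$ would be non-empty and meet the clique $T$, so $x\in N(Y)$.

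Thus $x$ and $p_i$ have at least six common neighbors. Since $J$ is shortest, all of them except possibly $p_{i+1}$ lie in $H$. So $p_i$ has two non-adjacent neighbors in $H$, which forces $\ell=1$. Consequently $p_1$ is adjacent to $x$ and to all six neighbors of $x$ in $H$.

Suppose that $Y\neq\emptyset$. Since $p_1$ has at least 7 neighbors in $H$, the set $Q=N(Y)\cap V(H)$ is a clique by (L). Each vertex of $Q$ has a neighbor in $H-Q$, which is free, so each vertex of $Q$ is adjacent to $p_1$. The clique $Q\cup\{p_1\}$ then separates $Y$ from $u$, a contradiction. Hence $W=\{p_1\}$. $\square$

So $G^*$ consists of $H$ and two non-adjacent vertices complete to $H$. An edge of $H$ with an end in $A$ must lie in at least four triangles of $H$. In $K_{3,3,3}$ and $\overline{P_{10}}$ every edge lies in only three. Therefore $H=K_{2,2,2,2}$ and $G^*=K_{2,2,2,2,2}$.

It remains to see that any two vertices $x,y\in T$ are already adjacent in $G$. They have six common neighbors in $G^*$, so one of these, say $w$, lies in $A$. The edge $wx$ lies in exactly six triangles of $G^*$. It lies in at least six triangles of $G$, and these are all triangles of $G^*$. So $wxy$ is a triangle of $G$. Hence $G^*$ is an induced subgraph of $G$, and $u$ has degree 8 in $G$. This proves Theorem 3(b).

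## 5. Conclusion

The applications in [1], to triangle density, stress freeness and coloring, use the computer only through Theorems 2 and 3, so none of them now depends on it. For the coloring results, computer-free proofs were already given by Rolek and Song [8, 9].

Albar and Gonçalves conjecture that a graph whose edges all lie in at least 7 triangles has a $K_9$-minor or an induced $K_{1,2,2,2,2,2}$. We do not settle this. Lemmas 4 and 5 remain valid for $d=7$, but the count alone does not give a contradiction there.

## References

[1] B. Albar and D. Gonçalves, On triangles in $K_r$-minor free graphs, arXiv:1304.5468 (2013).

[2] A. Berry and J.-P. Bordat, Separability generalizes Dirac's theorem, *Discrete Appl. Math.* 84 (1998), 43–53.

[3] G. A. Dirac, Homomorphism theorems for graphs, *Math. Ann.* 153 (1964), 69–80.

[4] L. K. Jørgensen, Contractions to $K_8$, *J. Graph Theory* 18 (1994), 431–448.

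[5] W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, *Math. Ann.* 174 (1967), 265–268.

[6] W. Mader, Homomorphiesätze für Graphen, *Math. Ann.* 178 (1968), 154–168.

[7] E. Nevo, On embeddability and stresses of graphs, *Combinatorica* 27 (2007), 465–472.

[8] M. Rolek and Z.-X. Song, Clique minors in double-critical graphs, arXiv:1603.06964 (2016).

[9] M. Rolek and Z.-X. Song, Coloring graphs with forbidden minors, arXiv:1606.05507 (2016).

[10] Z.-X. Song and R. Thomas, The extremal function for $K_9$ minors, *J. Combin. Theory Ser. B* 96 (2006), 240–252.

[11] W. T. Tutte, How to draw a graph, *Proc. London Math. Soc.* (3) 13 (1963), 743–767.
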